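\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\M}{\mathcal M}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\Ot}{\widetilde O}
\newcommand{\blambda}{\boldsymbol{\lambda}}

\begin{document}

\title[A second-order term for projection constants]
{The second-order term of the projection constant\\ for spaces of Dirichlet polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathcal H_\infty^{\le x}$ be the space of ordinary Dirichlet polynomials of length $x$,
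with the supremum norm on the right half-plane. Defant, Galicer, Mansilla, Masty{\l}o and Muro
proved that its projection constant has order $\sqrt x/(\log\log x)^{1/4}$, and a later theorem
of Gorodetsky and Wong supplies a leading constant $\kappa>0$. We determine the next term:
\[
\blambda\big(\mathcal H_\infty^{\le x}\big)=\frac{\kappa\sqrt x}{(\log\log x)^{1/4}}
\Big(1-\frac{\sqrt\pi}{4\sqrt{\log\log x}}+O_\varepsilon\big((\log\log x)^{-3/5+\varepsilon}\big)\Big).
\]
The same coefficient $\sqrt\pi/4$ appears for the polynomials supported on $(\alpha x,x]$, for
each fixed $0\le\alpha<1$. More generally, we obtain a two-term expansion of every moment of order
$0<2q<2$ of the partial sums of a Steinhaus random multiplicative function.
\end{abstract}

\maketitle

\section*{Introduction}

The projection constant $\blambda(X)$ of a finite dimensional Banach space $X$ is the infimum of
all $c$ such that every Banach space containing $X$ isometrically admits a projection onto $X$ of
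norm at most $c$. By the Kadets--Snobar theorem it never exceeds $\sqrt{\dim X}$. This article
concerns a family of spaces which falls short of that bound by a very slowly growing factor.

For a finite set $J\subset\mathbb N$, let $\mathcal H_\infty^J$ be the space of Dirichlet
polynomials $D(s)=\sum_{n\in J}a_nn^{-s}$ with the norm $\sup_{\re s>0}|D(s)|$. We put
\[
J_\alpha(x)=\{n\in\mathbb N:\ \alpha x<n\le x\},\qquad 0\le\alpha<1,
\]
and write $\mathcal H_\infty^{\le x}$ when $J=J_0(x)$. Defant, Galicer, Mansilla, Masty{\l}o and
Muro \cite{DGMMM} proved an integral formula for the projection constants of spaces of Dirichlet
polynomials with an arbitrary frequency. In the ordinary case it reads
\begin{equation}\label{formula}
\blambda\big(\mathcal H_\infty^J\big)
=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\Big|\sum_{n\in J}n^{-it}\Big|\,dt
=\E\Big|\sum_{n\in J}f(n)\Big|.
\end{equation}
Here $f$ is a Steinhaus random multiplicative function: it is completely multiplicative, and its
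values at the primes are independent and uniform on the unit circle. From \eqref{formula} and
Harper's solution \cite{Harper} of Helson's conjecture they deduced that
\[
\blambda\big(\mathcal H_\infty^{\le x}\big)\asymp\frac{\sqrt x}{(\log\log x)^{1/4}}.
\]

More is known today. After work of Hardy \cite{Hardy} on integers with a large prime factor,
Gorodetsky and Wong \cite[Theorem 1.3 and Corollary 1.4]{GW} proved that
\begin{equation}\label{GWlimit}
\frac{(\log\log x)^{1/4}}{\sqrt x}\sum_{n\le x}f(n)\longrightarrow\sqrt{V_\infty}\,Z
\end{equation}
in distribution, with convergence of the absolute moments of order $0<2q<2$. In this formula $Z$
is a standard complex Gaussian, and the independent variable $V_\infty$ is an integral against the
critical multiplicative chaos measure of Saksman and Webb \cite{SW}; see \cite{HKK} for further
results on this measure. Together with \eqref{formula}, this gives
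\begin{equation}\label{first}
\blambda\big(\mathcal H_\infty^{\le x}\big)=\big(\kappa+o(1)\big)\frac{\sqrt x}{(\log\log x)^{1/4}},
\qquad \kappa=\frac{\sqrt\pi}2\,\E\sqrt{V_\infty}.
\end{equation}
The limit theorem of \cite{GW} also covers the sets $J_\alpha(x)$, and shorter intervals are
treated in \cite{HSX}. To our knowledge \eqref{first} is the sharpest statement available, and no
rate of convergence is known in it.

Our main result (Theorem~\ref{main}) identifies the $o(1)$ term. Write $L=\log\log x$. For fixed
$0\le\alpha<1$ and $\varepsilon>0$ we prove that
\[
\blambda\big(\mathcal H_\infty^{J_\alpha(x)}\big)
=\kappa_\alpha\frac{\sqrt x}{L^{1/4}}\Big(1-\frac{\sqrt\pi}{4\sqrt L}
+O\big(L^{-3/5+\varepsilon}\big)\Big)
\]
with $\kappa_\alpha>0$ and $\kappa_0=\kappa$. We know no closed form for $\kappa_\alpha$, but the
relative correction is explicit and independent of $\alpha$. For the moment of order $2q$, with
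$0<q<1$, the corresponding coefficient is $q\sqrt\pi/2$. We do not claim that the exponent $3/5$
is optimal.

The proof does not use the theorems of \cite{Harper} or \cite{GW}. We describe its three parts
together with the ideas they borrow.

Section~\ref{gauss} concerns a critical Gaussian multiplicative chaos with $\ell$ scales. Such a
chaos is known to converge after multiplication by $\sqrt\ell$ \cite{DRSV}. We show that the
corrected factor $\sqrt{\pi\ell}+\pi/2$ stabilizes its size-biased Laplace transform up to an
error $\ell^{-3/5+\varepsilon}$. The correction is of the kind discovered by Ebert and van
Saarloos \cite{EvS} for Fisher--KPP fronts. Its explanation through a heat equation with a
boundary, and its dependence on the initial data, are studied in \cite{BBHR,BBD}. For branching
Brownian motion, Maillard and Pain \cite{MP} found the fluctuations of the critical martingales on
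the same scale. We follow Boutaud and Maillard \cite{BM} in working with Laplace transforms
conditioned on an intermediate scale. Our field has no branching structure, and we replace that
structure by an approximate differential equation for the Laplace transform, followed by a
bootstrap.

Section~\ref{euler} transfers the result to random Euler products. Their approximation by Gaussian
fields goes back to \cite{SW}; here Lindeberg's replacement method suffices.

Section~\ref{dirichlet} passes from Euler products to partial sums. As in \cite{Harper,GWshort},
we condition on the smaller primes and compute the conditional variance by a sieve and Plancherel's
identity. The martingale central limit theorem used in \cite{GW} is replaced by an integration by
parts based on Chebyshev's identity for $\log n$. This is a form of Stein's method, which
Chatterjee and Soundararajan \cite{CS} applied to random multiplicative functions in short
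intervals. The interpolation towards a Gaussian mixture is in the spirit of \cite{NNP}.

We close with a comparison of our formula with the Kadets--Snobar bound and with \eqref{GWlimit}.

\section{Preliminaries}

We fix $0\le\alpha<1$ and $0<q<1$. Implied constants may depend on them and on fixed positive
numbers called $\varepsilon$ and $A$. The letter $p$ denotes a prime. Throughout, $N$ is a
sufficiently large real parameter, and
\[
a=(\log N)^2,\qquad \delta=e^{-a/4}.
\]
We write $U\lesssim V$ if $U\ll_\varepsilon N^\varepsilon V$ for every $\varepsilon>0$, and
$U=\Ot(V)$ if $|U|\lesssim V$. A number is \emph{negligible} if it is $O_A(N^{-A})$ for every $A$.
An event is negligible if its probability is, and a random variable is negligible if its $L^1$-norm
is. Thus $a\lesssim1$, and $\delta$ is negligible.

\subsection{Projection constants}
The only fact about projection constants needed for the proof is \eqref{formula}, for which see
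\cite[Theorems 3.1 and 3.6]{DGMMM}.

\subsection{Primes and sieves}
Put $\Pi_y=\prod_{p\le y}(1-1/p)\asymp1/\log y$. We use Mertens' estimates and the prime number
theorem in the form $\sum_{p\le z}\log p=z+O(ze^{-c\sqrt{\log z}})$. An integer is
\emph{$y$-smooth} if all its prime factors are at most $y$, and \emph{$y$-rough} if all of them
exceed $y$. For $y\ge2$ and $z\ge1$,
\begin{equation}\label{smooth}
\#\{n\le z:\ n\text{ is $y$-smooth}\}\ll z\exp\Big(-\frac{\log z}{2\log y}\Big),
\end{equation}
see \cite[Theorem III.5.1]{Ten}. By the fundamental lemma of the sieve
\cite[Fundamental Lemma 6.3]{IK}, for every bounded interval $I\subset(0,\infty)$ and every $s\ge2$,
\begin{equation}\label{sieve}
\#\{m\in I:\ m\text{ is $y$-rough}\}=\Pi_y|I|\big(1+O(e^{-s})\big)+O(y^s).
\end{equation}

\subsection{Some inequalities}
If $g\ge0$ is Lipschitz on a compact interval $I$ with $|I|\ge1$, then
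\begin{equation}\label{sobolev}
\sup_Ig\le\int_I(g+|g'|).
\end{equation}
For $z,z'>0$ we have
\begin{equation}\label{lip}
|e^{-z}-e^{-z'}|\le\min\big\{|z-z'|,\ |\log(z/z')|\big\}.
\end{equation}

Let $X^0,X^1$ be continuous centred Gaussian fields on a compact subset of $\R$, with covariances
$K^0,K^1$. For a finite measure $\mu$ put $W^j=\int\exp(X^j(t)-\frac12K^j(t,t))\,d\mu(t)$. Kahane's
inequalities \cite{Kahane} state that
\begin{equation}\label{kahane}
K^0\le K^1\ \Longrightarrow\ \E e^{-W^0}\le\E e^{-W^1},\qquad\text{and}\qquad
\big|\E e^{-W^0}-\E e^{-W^1}\big|\le\sup|K^0-K^1|.
\end{equation}
Indeed, take the fields independent, and let $\mu^s$ be the random measure defined in the same way
by $\sqrt{1-s}X^0+\sqrt sX^1$, with total mass $W^s$. Gaussian integration by parts gives
$\frac d{ds}\E e^{-W^s}=\frac12\E\big[e^{-W^s}\iint(K^1-K^0)\,d\mu^sd\mu^s\big]$, and both
statements follow.

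\section{Gaussian chaos}\label{gauss}

Let $B^1,B^2$ be independent standard Brownian motions. For $0\le r\le\ell$ and $t\in\R$ put
\[
X_{r,\ell}(t)=\sqrt2\int_r^\ell\big(\cos(te^s)\,dB^1_s+\sin(te^s)\,dB^2_s\big),\qquad
M_{r,\ell}(t)=e^{X_{r,\ell}(t)-(\ell-r)}.
\]
The field $X_{r,\ell}$ is smooth and stationary, with covariance function
$K_{r,\ell}(t)=2\int_r^\ell\cos(te^s)\,ds$, and $\E M_{r,\ell}(t)=1$. We omit the index $r$ when
$r=0$. The field $X_{r,\ell}$ is independent of $(X_s)_{s\le r}$ and has the law of
$X_{\ell-r}(e^r\,\cdot\,)$. We refer to this as \emph{scaling}. Since
$K_\ell(t)=2\int_1^{e^\ell}\cos(tu)\,du/u$,
\begin{equation}\label{K}
|K_\ell(t)|\le4/|t|,\qquad e^{K_\ell(t)}\ll1+t^{-2},\qquad |K_\ell'(t)|\le2e^\ell,\qquad
\E X_\ell'(t)^2\le e^{2\ell}.
\end{equation}
We set
\[
W_\ell=\int_0^1M_\ell(t)\,dt,\qquad b_\ell=\sqrt{\pi\ell}+\frac\pi2 .
\]
A positive $C^1$ function $w$ on a compact interval $I$ is called \emph{admissible} if
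\[
1\le|I|\le e^a,\qquad|\log w|\le2a,\qquad|(\log w)'|\le N.
\]
The next theorem is the source of the second-order term.

\begin{theorem}\label{chaos}
Let $w$ be admissible and $U_\ell=b_\ell\int_IwM_\ell$. Then, uniformly for $1\le\ell\le\ell'\le N$,
\[
\big|\E\,U_\ell e^{-U_\ell}-\E\,U_{\ell'}e^{-U_{\ell'}}\big|\lesssim\|w\|_1\,\ell^{-3/5}.
\]
\end{theorem}

We prove it in Section~\ref{bootstrap}, after three preparatory steps.

\subsection{Barriers}
Put $Y_k=2k-X_k$, so that $e^{-k}M_k=e^{-Y_k}$. The following estimates are of a standard kind.

\begin{lemma}\label{barrier}
Let $1\le k\le N$, and let $I$ be a compact interval with $1\le|I|\le e^a$. Let $\G$ be the event
that $Y_j\ge-6a$ on $I$ for all integers $0\le j\le k$. Then $\PP(\G^c)\le e^{-4a}$, and for
$t\in I$ and $0\le i\le3$,
\begin{gather}
\E\big[\one_\G M_k(t)(1+|Y_k(t)|)^i\big]\lesssim k^{(i-1)/2},\label{bar1}\\
\E\big[\one_\G M_k(t)\big(1+e^{-k}|X_k'(t)|\big)\one_{Y_k(t)\le4a}\big]\lesssim k^{-3/2}.\label{bar2}
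\end{gather}
\end{lemma}

\begin{proof}
As $K_s'(0)=0$ for all $s$, the variable $X_j'(t)$ is independent of the path $(X_s(t))_{s\ge0}$.
Hence \eqref{sobolev} and \eqref{K} give $\E\sup_Ie^{-Y_j}\le2|I|$, and so
$\PP(\G^c)\le2Ne^{-5a}\le e^{-4a}$.

For the other claims we keep the conditions defining $\G$ only at the point $t$. By independence,
the factor involving $X_k'(t)$ then contributes at most $2$. Under $M_k(t)\,d\PP$, the process
$(Y_s(t))_{s\le k}$ is a Brownian motion of variance $2s$ started at $0$. Outside a negligible
event, the conditions at integer times force it to stay above $-7a$ on $[0,k]$. By the reflection
principle, the endpoint of the paths which do so has density
\[
\frac{e^{-z^2/4k}-e^{-(z+14a)^2/4k}}{\sqrt{4\pi k}}
\le\frac{7a(z+7a)}{k}\,\frac{e^{-z^2/4k}}{\sqrt{4\pi k}},\qquad z\ge-7a.
\]
Integration gives \eqref{bar1} and \eqref{bar2}.
\end{proof}

\begin{corollary}\label{square}
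For fixed $A$ and $1\le\ell\le N$,
\[
\E\min\Big\{N^A,\Big(e^{-\ell}\int_0^1M_\ell^2\Big)^{1/2}\Big\}\lesssim\ell^{-3/2}.
\]
\end{corollary}

\begin{proof}
Let $\Theta=\int_0^1M_\ell(1+e^{-\ell}|X_\ell'|)\one_{Y_\ell\le a}$. Applying \eqref{sobolev} to
$(e^{-Y_\ell}-e^{-a})_+$, we find $\sup_{[0,1]}e^{-Y_\ell}\le e^{-a}+\Theta$. Therefore
\[
e^{-\ell}\int_0^1M_\ell^2=\int_0^1e^{-Y_\ell}M_\ell\le e^{-a}W_\ell+(e^{-a}+\Theta)\Theta.
\]
The square root of this is $\ll\Theta+e^{-a/2}(1+W_\ell)$. Now use \eqref{bar2} on $\G$ and the
bound $N^A$ on $\G^c$.
\end{proof}

\subsection{Factorization}
For $\ell\ge0$, $z\in\R$ and $0<\rho\le1$ define
\[
v_\rho(\ell,z)=\E\exp\Big(-e^{-z}\int_{-\rho}^\rho e^{K_\ell(s)}M_\ell(s)\,ds\Big),\qquad v=v_1.
\]
These functions take values in $[0,1]$ and increase with $z$. By \eqref{lip} and \eqref{K},
\begin{equation}\label{local}
0\le v_\rho(\ell,z)-v(\ell,z)\ll e^{-z}/\rho.
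\end{equation}
The next lemma is our substitute for the branching property.

\begin{lemma}\label{factor}
Let $\psi$ be positive and continuous on a compact interval $I$, and let $U=\int_I\psi M_\ell$. If
$[t-\delta,t+\delta]\subset I$, let $\gamma(t)$ be the minimum of $1$ and the oscillation of
$\log\psi$ on this interval. Otherwise let $\gamma(t)=1$. Then
\[
\E\,Ue^{-U}=\E e^{-U}\int_I\psi\,v(\ell,-\log\psi)
+O\Big(\int_I\psi\,\big[\delta+\gamma+v(\ell,a)\one_{\psi>e^{-a}}\big]\Big).
\]
\end{lemma}

\begin{proof}
Fix $t\in I$. By the Cameron--Martin formula, $\E[M_\ell(t)e^{-U}]=\E e^{-U_1-U_2-U_3}$, where
$U_1,U_2,U_3$ are the integrals of $\psi(s)e^{K_\ell(s-t)}M_\ell(s)$ over the parts of $I$ on which
\[
|s-t|\le\delta,\qquad\delta<|s-t|<1/\delta,\qquad|s-t|\ge1/\delta,
\]
respectively. By \eqref{lip},
\begin{equation}\label{near}
\E e^{-U_1}=v_\delta(\ell,-\log\psi(t))+O(\gamma(t)).
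\end{equation}
If $\psi(t)>e^{-a}$, then \eqref{near}, monotonicity and \eqref{local} show that both
$\E[M_\ell(t)e^{-U}]$ and $v(\ell,-\log\psi(t))$ are at most $v(\ell,a)+O(\delta+\gamma(t))$.

Suppose that $\psi(t)\le e^{-a}$, and let $\psi^*(t)$ be the integral of $\psi$ over
$I\cap[t-1/\delta,t+1/\delta]$. By \eqref{K} we have $\E U_2\ll\delta^{-2}\psi^*(t)$. Covariances
between the first and third regions are $O(\delta)$. Comparing with independent copies of the
field on these two regions, we get from \eqref{kahane} that
\[
\E e^{-U_1-U_3}=\E e^{-U_1}\,\E e^{-U_3}+O(\delta).
\]
On the third region $K_\ell(s-t)=O(\delta)$, so $\E e^{-U_3}=\E e^{-U}+O(\delta+\psi^*(t))$ by
\eqref{lip}. With \eqref{near} and \eqref{local} this yields
\[
\E[M_\ell(t)e^{-U}]=\E e^{-U}\,v(\ell,-\log\psi(t))+O\big(\delta+\gamma(t)+\delta^{-2}\psi^*(t)\big).
\]
We multiply by $\psi(t)$ and integrate. The last error term is acceptable because
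\[
\delta^{-2}\int_{\psi\le e^{-a}}\psi\,\psi^*\le2\delta^{-3}e^{-a}\int_I\psi=2\delta\int_I\psi.\qedhere
\]
\end{proof}

Taking $\psi=e^{-z}$ on $[0,1]$, we obtain
\begin{equation}\label{vW}
\E\big[W_\ell\exp(-e^{-z}W_\ell)\big]=v(\ell,z)+O(\delta),\qquad z\ge a.
\end{equation}
For $z=a$ and $1\le\ell\le N$, Lemma~\ref{barrier} bounds the left side by
$\E[\one_\G W_\ell]+e^a\PP(\G^c)\lesssim\ell^{-1/2}$. Consequently
\begin{equation}\label{h}
h(\ell):=\sqrt{\pi\ell}\,v(\ell,a)\lesssim1,\qquad0<\ell\le N.
\end{equation}

\subsection{The heat equation}
In the region $z\ge a$ the function $v$ almost solves the heat equation. It is therefore
essentially determined by the boundary values $h$.

\begin{lemma}\label{exit}
For $1\le\ell\le N$ and $z>0$,
\begin{equation}\label{exitformula}
\sqrt{\pi\ell}\,v(\ell,a+z)=z+\int_0^\ell h(\ell-s)\,d\nu(s)+O\Big(\frac{1+z^3}\ell\Big),\qquad
d\nu(s)=\frac{z\,e^{-z^2/4s}\,ds}{2\sqrt\pi\,s^{3/2}\sqrt{1-s/\ell}}.
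\end{equation}
The measure $\nu$ has mass $e^{-z^2/4\ell}$ on $(0,\ell)$, and for $0\le\eta\le2/5$,
\begin{equation}\label{nu}
\int_0^\ell\log\Big(1-\frac s\ell\Big)d\nu(s)=-\frac{\sqrt\pi\,z}{\sqrt\ell}+O\Big(\frac{z^2}\ell\Big),
\qquad\int_0^\ell(\ell-s)^{-\eta}\,d\nu(s)\ll\ell^{-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that, for all $n\ge0$, $0\le m\le1$ and $\zeta\ge a$,
\begin{equation}\label{heat}
v(n+m,\zeta)=\E\,v\big(n,\zeta-X_m(0)\big)+O(\delta).
\end{equation}
By \eqref{local} we may replace $v$ on the left by $v_\rho$ with $\rho=\delta e^{-m}$. On
$[-\rho,\rho]$, the function $\log(e^{K_m}M_m)$ differs from $m+X_m(0)$ by an amount whose supremum
has expectation $O(\delta)$. By scaling, $\int_{-\rho}^\rho e^{K_{m,n+m}}M_{m,n+m}$ is independent
of $X_m$ and has the law of $e^{-m}\int_{-\delta}^\delta e^{K_n}M_n$. So \eqref{lip} gives
$v_\rho(n+m,\zeta)=\E v_\delta(n,\zeta-X_m(0))+O(\delta)$, and another use of \eqref{local} proves
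\eqref{heat}.

Let $B$ be a Brownian motion of variance $2s$ started at $a+z$. Let $\tau$ be its hitting time of
$a$, and put $\sigma=\min(\tau,\ell)$. Divide $[0,\ell]$ into $\lceil\ell\rceil$ equal steps, and
let $\sigma'$ be the first grid point not smaller than $\sigma$. Applying \eqref{heat} at every
grid point before $\sigma$ gives $v(\ell,a+z)=\E v(\ell-\sigma',B_{\sigma'})+O(N\delta)$. By the
strong Markov property and \eqref{heat} with $m=\sigma'-\sigma$, we may replace $\sigma'$ by
$\sigma$. Since $v(0,\zeta)=1+O(\delta)$ for $\zeta\ge a$, it follows that
\[
v(\ell,a+z)=\PP(\tau\ge\ell)+\E\big[v(\ell-\tau,a)\one_{\tau<\ell}\big]+O(N\delta).
\]
The density of $\tau$ is $ze^{-z^2/4s}/(2\sqrt\pi s^{3/2})$, and
$\PP(\tau\ge\ell)=z/\sqrt{\pi\ell}+O(z^3\ell^{-3/2})$. This proves \eqref{exitformula}.

Decomposing the density of $B_\ell$ at the point $a$ according to the value of $\tau$ gives the
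mass of $\nu$. The first integral in \eqref{nu} equals
\[
\frac z{2\sqrt{\pi\ell}}\int_0^1\frac{\log(1-u)}{u^{3/2}\sqrt{1-u}}\,e^{-z^2/(4\ell u)}\,du.
\]
As $1-e^{-z^2/(4\ell u)}\le\min\{1,z^2/(\ell u)\}$, removing the exponential changes the integral
over $u$ by $O(z/\sqrt\ell)$. Integration by parts, with the primitive $-2\sqrt{(1-u)/u}$, gives
\[
\int_0^1\frac{\log(1-u)}{u^{3/2}\sqrt{1-u}}\,du=-2\int_0^1\frac{du}{\sqrt{u(1-u)}}=-2\pi.
\]
For the second integral in \eqref{nu}, use the mass of $\nu$ on $s\le\ell/2$. On $s>\ell/2$, use
that the density of $\tau$ is $O(1/\ell)$.
\end{proof}

\subsection{The bootstrap}\label{bootstrap}
Consider the following two statements.
\begin{itemize}
\item[$(A_\eta)$] There is $c=c(N)=\Ot(1)$ such that $h(\ell)=\frac12\log\ell+c+\Ot(\ell^{-\eta})$
for $1\le\ell\le N$.
\item[$(B_\eta)$] Theorem~\ref{chaos} holds with $\ell^{-\eta}$ in place of $\ell^{-3/5}$.
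\end{itemize}

\begin{proposition}\label{AB}
For $0\le\eta\le2/5$, statement $(A_\eta)$ implies $(B_{\eta+1/5})$.
\end{proposition}

\begin{proof}
By $(A_\eta)$ and \eqref{h}, we have $h(s)=\frac12\log s+c+\Ot(s^{-\eta}+s^{-2/5})$ for all
$0<s\le N$. Inserting this in Lemma~\ref{exit} gives
\[
\sqrt{\pi\ell}\,v(\ell,a+z)=\Big(1-\frac{\sqrt\pi}{2\sqrt\ell}\Big)z+\frac12\log\ell+c
+\Ot\Big(\ell^{-\eta}+\frac{z^3}\ell\Big).
\]
The number $b_\ell=\sqrt{\pi\ell}\,\big(1+\frac{\sqrt\pi}{2\sqrt\ell}\big)$ was chosen to correct
the slope in this formula. With $c'=c-a-\frac12\log\pi$ we get
\begin{equation}\label{profile}
b_\ell\,v(\ell,z)=z+\log b_\ell+c'+\Ot\big(\ell^{-\eta}+z^3/\ell\big),\qquad z>a,\quad1\le\ell\le N.
\end{equation}

By dyadic summation it suffices to prove $(B_{\eta+1/5})$ for $\ell'\le2\ell$. We may assume
$\ell\ge4$, since $\E U_\ell=b_\ell\|w\|_1$. Put $k=\ell^{2/5}$ and $Y=Y_k$. For
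$n\in\{\ell,\ell'\}$ and $0\le\lambda\le1$ let
\[
\Lambda_n(\lambda)=\E\big[e^{-\lambda U_n}\,\big|\,(X_s)_{s\le k}\big].
\]
By scaling, the conditional law of $U_n$ is that of the integral of $\psi$ against an independent
copy of $M_{n-k}$, where $\psi(e^kt)=b_nw(t)e^{-Y(t)}$. We apply Lemma~\ref{factor} to
$\lambda\psi$ and divide by $\lambda$. The function $\gamma$ depends neither on $n$ nor on
$\lambda$, and $\lambda\psi(e^kt)<e^{-a}$ whenever $Y(t)>4a$. In view of \eqref{h}, we obtain
\begin{multline*}
-\Lambda_n'(\lambda)=\Lambda_n(\lambda)\int_IwM_k\;b_n\,v\big(n-k,Y-\log(\lambda b_nw)\big)\,dt\\
+\Ot\Big(\int_IwM_k\big[N\delta+N\gamma(e^kt)+\one_{Y\le4a}\big]dt\Big).
\end{multline*}
Write $l(\lambda)=(1+|\log\lambda|)^3$. Where $Y\le4a$, monotonicity and \eqref{profile} show that
the factor $b_nv(\cdots)$ is $\Ot(l(\lambda))$. Where $Y>4a$, formula \eqref{profile} and
$b_n/b_{n-k}=1+O(k/\ell)$ show that it equals
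\[
Y-\log(\lambda w)+c'+\Ot\Big(l(\lambda)\Big(\ell^{-\eta}+\frac{kY+Y^3}\ell\Big)\Big).
\]
The main term does not depend on $n$, and since $v\ge0$ we may replace it by its positive part.
Thus $|\Lambda_n'+D\Lambda_n|\lesssim l(\lambda)\mathcal E$, where
\begin{align*}
D(\lambda)&=\int_{I\cap\{Y>4a\}}wM_k\,\big(Y-\log(\lambda w)+c'\big)_+\,dt,\\
\mathcal E&=\int_IwM_k\Big[N\delta+N\gamma(e^kt)+\one_{Y\le4a}+\ell^{-\eta}
+\frac{k|Y|+|Y|^3}\ell\Big]dt.
\end{align*}
The function $d=\Lambda_\ell-\Lambda_{\ell'}$ satisfies the same differential inequality, and
$d(0)=0$. As $D$ is non-negative, non-increasing and integrable,
\[
|d(1)|\lesssim\mathcal E\int_0^1e^{-(1-\lambda)D(1)}\,l(\lambda)\,d\lambda
\ll\frac{\mathcal E}{1+D(1)},\qquad\text{and hence}\qquad|d'(1)|\lesssim\mathcal E.
\]
Note that $-d'(1)$ is the conditional expectation of
$U_\ell e^{-U_\ell}-U_{\ell'}e^{-U_{\ell'}}$.

Let $\G$ be the event of Lemma~\ref{barrier} for $k$ and $I$. Its complement contributes at most
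$e^{-4a}\le e^{-2a}\|w\|_1$. It remains to bound $\E[\one_\G\mathcal E]$. If $t$ has distance at
least $\delta$ from the endpoints of $I$, then
\[
\gamma(e^kt)\le2N\delta+\int_{|s-t|\le\delta e^{-k}}|X_k'(s)|\,ds,
\]
and $\E[M_k(t)|X_k'(s)|]\le3e^k$ by the Cameron--Martin formula and \eqref{K}. The integral of $w$
over the remaining $t$ is $O(N\delta\|w\|_1)$, because $|(\log w)'|\le N$. So the first two terms
of $\mathcal E$ contribute a negligible multiple of $\|w\|_1$. By Lemma~\ref{barrier},
\[
\E[\one_\G\mathcal E]\lesssim\|w\|_1\big(k^{-3/2}+k^{-1/2}\ell^{-\eta}+k/\ell\big)
\ll\|w\|_1\,\ell^{-\eta-1/5}.\qedhere
\]
\end{proof}

For the opposite direction we use the function
\[
g(\ell,z)=b_\ell\,\E\big[W_\ell\exp(-b_\ell e^{-z}W_\ell)\big],
\]
which does not depend on $N$. By \eqref{vW},
\begin{equation}\label{gv}
g(\ell,z)=b_\ell\,v(\ell,z-\log b_\ell)+O(N\delta),\qquad z\ge a+\log b_\ell,\quad1\le\ell\le N.
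\end{equation}

\begin{proposition}\label{BA}
For $0<\eta\le2/5$, statement $(B_\eta)$ implies $(A_\eta)$.
\end{proposition}

\begin{proof}
Let $a\le z\le2a$ and $1\le\ell\le N$. Statement $(B_\eta)$ for the weight $e^{-z}$ on $[0,1]$
gives $g(\ell,z)=g(N,z)+\Ot(\ell^{-\eta})$. Lemma~\ref{barrier} gives
\[
|\partial_zg(\ell,z)|\le b_\ell\,\E[\one_\G W_\ell]+e^z\,\PP(\G^c)\lesssim1.
\]
By \eqref{gv} and \eqref{h}, we also have $h(\ell)=g(\ell,a+\log b_\ell)+\Ot(\ell^{-1/2})$. These
three facts imply
\[
|h(\ell-s)-h(\ell)|\lesssim\ell^{-\eta}+|\log(1-s/\ell)|
\]
for $\ell\ge2$ and $0<s\le\ell/2$. For the other values of $\ell\ge1$ and $s<\ell$ this estimate
follows from \eqref{h}. Inserting it in Lemma~\ref{exit}, we find
\[
\sqrt{\pi\ell}\,v(\ell,a+z)=z+h(\ell)+\Ot(\ell^{-\eta}),\qquad0<z\le a.
\]
Take $z=a-\log b_\ell$. By \eqref{gv} the left side is then $g(N,2a)+\Ot(\ell^{-\eta})$. This is
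$(A_\eta)$ with $c=g(N,2a)-a+\frac12\log\pi$, and $c=\Ot(1)$ by \eqref{h}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{chaos}]
By \eqref{h}, statement $(A_0)$ holds with $c=0$. The two propositions give
\[
(A_0)\Rightarrow(B_{1/5})\Rightarrow(A_{1/5})\Rightarrow(B_{2/5})\Rightarrow(A_{2/5})
\Rightarrow(B_{3/5}).\qedhere
\]
\end{proof}

We also need to know that the normalized mass is rarely small.

\begin{corollary}\label{tail}
For fixed $\varepsilon>0$ and $N/4\le\ell\le N$, the event $b_\ell W_\ell\le N^{-\varepsilon}$ is
negligible.
\end{corollary}

\begin{proof}
Since $h\ge0$, formulas \eqref{exitformula} and \eqref{gv} give $g(N,2a)\ge a/2$. Fix a large $N_0$
and put $a_0=(\log N_0)^2$. Apply Theorem~\ref{chaos} to the weight $e^{-2a_0}$ on $[0,1]$, on each
range $[2^jN_0,2^{j+1}N_0]$ with parameter $2^{j+1}N_0$. Summing over $j$, we get
$g(n,2a_0)\ge a_0/2-O(N_0^{-1/2})\ge1$ for all $n\ge N_0$. As $1-e^{-u}\ge ue^{-u}$, this implies
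\[
\E e^{-b_nW_n}\le\vartheta:=1-e^{-2a_0}<1,\qquad n\ge N_0.
\]

Now let $m=\lceil a\rceil$ and $e^k=2m$. Restrict the integral defining $W_\ell$ to the intervals
$[2ie^{-k},(2i+1)e^{-k}]$, $0\le i<m$. If $s,t$ lie in different intervals, then
$K_\ell(s-t)\le2k+4$ by \eqref{K} and scaling. If they lie in the same one, then
$K_\ell(s-t)\le2k+4+K_{k,\ell}(s-t)$. Let $\Xi$ be lognormal with $\E\Xi=1$ and
$\Var\log\Xi=2k+4$, and let $W^{(i)}$ be copies of $W_{\ell-k}$, all independent. By \eqref{kahane},
\[
\E\exp(-N^\varepsilon b_\ell W_\ell)
\le\E\exp\Big(-N^\varepsilon e^{-k}\,\Xi\sum_{i<m}b_{\ell-k}W^{(i)}\Big)
\le\PP(\Xi<e^kN^{-\varepsilon})+\vartheta^m.
\]
Both terms are negligible, since $k\ll\log\log N$ and $m\ge a$. Markov's inequality completes the
proof.
\end{proof}

\section{Euler products}\label{euler}

Define
\[
F_y(t)=\prod_{p\le y}\big(1-f(p)p^{-1/2-it}\big)^{-1},\qquad\M_y=\Pi_y|F_y|^2,\qquad
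\varpi(t)=\frac1{2\pi}\Big|\frac{1-\alpha^{1/2+it}}{1/2+it}\Big|^2,
\]
where $\alpha^{1/2+it}=0$ if $\alpha=0$. The field $\M_y$ is stationary with mean $1$. Moreover
$\varpi(t)\asymp(1+t^2)^{-1}$, $|(\log\varpi)'|\ll1$ and $\int\varpi=1-\alpha$. We study
\[
V_y=\int_\R\varpi\,\M_y\qquad\text{and}\qquad Q_y=\frac1{\log y}\int_\R\varpi^2\M_y^2.
\]
In the next section, $V_y$ will be the variance in a conditional Gaussian approximation, and $Q_y$
will control its error.

\begin{theorem}\label{products}
Write $\ell=\log\log y$, and fix $\varepsilon,A>0$.
\begin{itemize}
\item[\rm(i)] If $N/2\le\ell\le N$, then the event $V_y\le N^{-1/2-\varepsilon}$ is negligible.
\item[\rm(ii)] If $N/2\le\ell\le N$, then $\E\sqrt{Q_y}\ll1$ and
$\E\min\{N^A,\sqrt{Q_y}\}\lesssim N^{-3/2}$.
\item[\rm(iii)] There is $m_{\alpha,q}>0$ such that
$\E V_y^q=m_{\alpha,q}\,b_\ell^{-q}\big(1+O(\ell^{-3/5+\varepsilon})\big)$ as $y\to\infty$.
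\end{itemize}
\end{theorem}

\subsection{Small and large primes}
We use the parameters
\[
y_0=\exp(a^3),\qquad r=\log\log y_0=3\log a,\qquad T=\exp(a^{3/4}).
\]
Note that $1/T$ is negligible. The primes up to $y_0$ will be absorbed into a weight, and the
others will be replaced by a Gaussian field.

\begin{lemma}\label{small}
Fix $\varepsilon>0$. Outside a negligible event, $N^{-\varepsilon}\le\M_{y_0}\le N^\varepsilon$ and
$|(\log\M_{y_0})'|\le N$ on $[-T,T]$.
\end{lemma}

\begin{proof}
Let $\xi=\log|F_{y_0}|^2$. For $j\le2$, the derivative $\xi^{(j)}(t)$ is a sum over $p\le y_0$ of
independent centred variables of size $O(p^{-1/2}\log^jp)$. By Hoeffding's lemma, for real $s$,
\[
\E e^{s\xi(t)}\le e^{Cs^2\log a},\qquad\E e^{s\xi'(t)}\le e^{Cs^2a^6},\qquad\E\,\xi''(t)^2\ll a^{12}.
\]
By \eqref{sobolev} and the Cauchy--Schwarz inequality, the suprema of $e^{\pm a^{1/3}\xi}$ and
$e^{\pm\xi'/a^3}$ over $[-T,T]$ have expectation at most $T^2$. Markov's inequality shows that the
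events $\sup|\xi|>\frac\varepsilon2\sqrt a$ and $\sup|\xi'|>N$ are negligible. Finally,
$\Pi_{y_0}\asymp a^{-3}$.
\end{proof}

\begin{lemma}\label{large}
Let $\beta\in\{1,2\}$, $y\ge y_0$ and $\ell=\log\log y$. Then
\[
\E\exp\Big(-\int(\M_y/\M_{y_0})^\beta\,d\mu\Big)-\E\exp\Big(-\int M_{r,\ell}^\beta\,d\mu\Big)
\]
is negligible, uniformly over all finite measures $\mu$ on $[-T,T]$.
\end{lemma}

\begin{proof}
For $y_0<p\le y$, we replace the factors $e_p(t)=(1-1/p)|1-f(p)p^{-1/2-it}|^{-2}$ one at a time by
$\tilde e_p(t)=\exp(2\re(Z_pp^{-1/2-it})-1/p)$, where the $Z_p$ are independent standard complex
Gaussians. Both $\xi=e_p^\beta-1$ and $\xi=\tilde e_p^{\,\beta}-1$ satisfy $\E|\xi(t)|^3\ll p^{-3/2}$
and
\[
\E\xi(t)=\frac{\beta^2-\beta}p+O(p^{-3/2}),\qquad
\E\xi(s)\xi(t)=\frac{2\beta^2\cos((s-t)\log p)}p+O(p^{-3/2}).
\]
Given the other factors, the integral equals $m(1+\xi_*)$, where $m\ge0$ is fixed and $\xi_*$ is
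the average of $\xi$ under a fixed probability measure. Uniformly in $m\ge0$ and $\xi_*\ge-1$,
\[
e^{-m(1+\xi_*)}=e^{-m}\big(1-m\xi_*+\tfrac12m^2\xi_*^2\big)+O(|\xi_*|^3).
\]
So each replacement costs $O(p^{-3/2})$, and the total cost is $O(y_0^{-1/2})$.

The product of the $\tilde e_p$ is the normalized exponential of a Gaussian field. By the prime
number theorem, its covariance function on $|t|\le2T$ is
\[
2\sum_{y_0<p\le y}\frac{\cos(t\log p)}p=K_{r,\ell}(t)+O\big(Te^{-ca^{3/2}}\big).
\]
The error is negligible, and \eqref{kahane} finishes the proof. For $\beta=2$ the two means differ
by a factor negligibly close to $1$, which \eqref{lip} removes.
\end{proof}

\subsection{Proof of Theorem~\ref{products}}
Let $N/2\le\ell\le N$ and $0<\varepsilon<1/4$. Take the Gaussian field independent of $f$, and put
\[
w_0(t)=e^{-r}(\varpi\M_{y_0})(e^{-r}t)\quad(|t|\le e^rT),\qquad
\widetilde V_\ell=\int w_0M_{\ell-r},\qquad Z_\ell=b_{\ell-r}\widetilde V_\ell.
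\]
By Lemma~\ref{large} and scaling, the Laplace transforms of $\int_{-T}^T\varpi\M_y$ and
$\widetilde V_\ell$ differ by a uniformly negligible amount. On the good event of
Lemma~\ref{small}, we have $\|w_0\|_1\le N^\varepsilon$ and $w_0\ge N^{-2\varepsilon}$ on $[0,1]$,
and $\lambda w_0$ is admissible for $1/T\le\lambda\le N$.

(i) By Corollary~\ref{tail}, $Z_\ell\ge N^{-3\varepsilon}$ outside a negligible event. Hence
$\E\exp(-N^{1/2+4\varepsilon}\widetilde V_\ell)$ is negligible, and so is
$\E\exp(-N^{1/2+4\varepsilon}V_y)$. As $\varepsilon$ is arbitrary, Markov's inequality gives (i).

(ii) The variables $R_n=\big(\frac1{\log y}\int_n^{n+1}\M_y^2\big)^{1/2}$, $n\in\mathbb Z$, are
identically distributed, and $\sqrt{Q_y}\ll\sum_nR_n/(1+n^2)$. Since
\[
\Pi_y\,\E|F_y'(t)|^2=\Pi_y\sum_{n\ y\text{-smooth}}\frac{\log^2n}n\ll\log^2y,
\]
inequality \eqref{sobolev} gives $\E\sup_{[0,1]}\M_y\ll\log y$. By the Cauchy--Schwarz inequality
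$\E R_0\ll1$, which proves the first claim.

The terms with $|n|>N^2$ contribute $O(N^{-2})$ in mean. As $A$ is arbitrary, it therefore suffices
to show that $\E\min\{N^A,R_0\}\lesssim N^{-3/2}$. We have
\[
\min\{N^A,\sqrt z\}\asymp\int_{N^{-2A}}^\infty(1-e^{-\lambda z})\lambda^{-3/2}\,d\lambda,\qquad z\ge0.
\]
Thus Lemmas~\ref{small} and~\ref{large} reduce the claim to the same estimate with
$e^{-\ell}\int_0^1M_{r,\ell}^2$ in place of $R_0^2$. This variable has the law of
$e^{-\ell-r}\int_0^{a^3}M_{\ell-r}^2$. Now apply Corollary~\ref{square} on each of
$\lceil a^3\rceil$ unit intervals.

(iii) We use the identities
\begin{equation}\label{power}
\Gamma(1-q)\,z^q=q\int_0^\infty(1-e^{-\lambda z})\frac{d\lambda}{\lambda^{1+q}}
=\int_0^\infty\lambda z\,e^{-\lambda z}\frac{d\lambda}{\lambda^{1+q}}.
\end{equation}
Restricting $V_y$ to $[-T,T]$ changes $\E V_y^q$ by $O(T^{-q})$. The difference of the two Laplace
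transforms above is negligible, and it is also at most $\lambda$ at the point $\lambda$. So the
first identity shows that $\E V_y^q-\E\widetilde V_\ell^q$ is negligible.

Let $N/2\le\ell\le\ell'\le N$, and apply the second identity to $Z_\ell$ and $Z_{\ell'}$. Both have
mean $O(\sqrt N)$. Hence the range $\lambda<1/T$ contributes a negligible amount, and by H\"older's
inequality so does any negligible event. The range $\lambda>N^{4\varepsilon}$ is negligible too,
because $Z_\ell,Z_{\ell'}\ge N^{-3\varepsilon}$ outside a negligible event. In the remaining range
we condition on $w_0$ in the good event and apply Theorem~\ref{chaos} to $\lambda w_0$. This gives
\[
|\E Z_\ell^q-\E Z_{\ell'}^q|\lesssim N^{-3/5+\varepsilon}\int_0^{N^{4\varepsilon}}\lambda^{-q}\,d\lambda
\ll N^{-3/5+5\varepsilon}.
\]
Put $m(\ell)=b_\ell^q\,\E V_y^q$, which does not depend on $N$. We choose $N=2\ell$, use
$b_\ell/b_{\ell-r}=1+O(r/\ell)$, and rename $\varepsilon$. The result is
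\[
|m(\ell')-m(\ell)|\ll\ell^{-3/5+\varepsilon}\big(1+m(\ell)\big),\qquad\ell\le\ell'\le2\ell.
\]
Dyadic iteration shows first that $m$ is bounded, and then that
$m(\ell)=m_{\alpha,q}+O(\ell^{-3/5+\varepsilon})$ for some $m_{\alpha,q}\ge0$. By (i) we have
$m(\ell)\ge\ell^{-1/4}$ for large $\ell$. Therefore $m_{\alpha,q}>0$.\qed

\section{Dirichlet polynomials}\label{dirichlet}

We can now state the main result.

\begin{theorem}\label{main}
Let $0\le\alpha<1$ and $0<q<1$, and write $L=\log\log x$. There is $\kappa_{\alpha,q}>0$ such that,
for every $\varepsilon>0$ and $x\to\infty$,
\[
\E\Big|\sum_{\alpha x<n\le x}f(n)\Big|^{2q}
=\kappa_{\alpha,q}\Big(\frac x{\sqrt L}\Big)^q
\Big(1-\frac{q\sqrt\pi}{2\sqrt L}+O\big(L^{-3/5+\varepsilon}\big)\Big).
\]
In particular, with $\kappa_\alpha=\kappa_{\alpha,1/2}$,
\[
\blambda\big(\mathcal H_\infty^{J_\alpha(x)}\big)
=\kappa_\alpha\frac{\sqrt x}{L^{1/4}}
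\Big(1-\frac{\sqrt\pi}{4\sqrt L}+O\big(L^{-3/5+\varepsilon}\big)\Big).
\]
\end{theorem}

Throughout this section we put
\[
N=\log\log x,\qquad H=\log x,\qquad y=x^{1/a},\qquad S=\frac1{\sqrt x}\sum_{\alpha x<n\le x}f(n).
\]
Both $1/H$ and $H^{O(1)}e^{-c\sqrt{\log y}}$ are negligible. We write $\E_y$ and $\Var_y$ for the
conditional expectation and variance given $(f(p))_{p\le y}$. The theorem will follow from
Theorem~\ref{products} and the next proposition, whose proof occupies the rest of the section.

\begin{proposition}\label{reduction}
We have $\E|S|^{2q}=\Gamma(1+q)\,\E V_y^q+\Ot(N^{-1-q/2})$.
\end{proposition}

\subsection{Smoothing}
We use the Fourier transform $\widehat\phi(t)=\int\phi(u)e^{-iut}\,du$. Let $\chi_0(u)=e^{-u/2}$ if
$\alpha<e^{-u}\le1$, and $\chi_0(u)=0$ otherwise. Then
\[
S=\sum_n\frac{f(n)}{\sqrt n}\,\chi_0(H-\log n),\qquad|\widehat\chi_0|^2=2\pi\varpi.
\]
The average $\chi(u)=H\int_0^{1/H}\chi_0(u-s)\,ds$ is Lipschitz and vanishes for $u\le0$. It
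satisfies $|\chi|+|\chi'|/H\ll e^{-u/2}$ and $|\widehat\chi|\le|\widehat\chi_0|$. Outside at most
two intervals of length $1/H$, we also have $|\chi-\chi_0|\ll e^{-u/2}/H$. Put
\[
\phi(u)=\sum_{n\ y\text{-smooth}}\frac{f(n)}{\sqrt n}\,\chi(u-\log n),\qquad\text{so that}\qquad
\widehat\phi=F_y\,\widehat\chi.
\]
Fix a smooth $\theta\colon\R\to[0,1]$, supported in $(-\frac12,\frac12)$ and equal to $1$ on
$[0,\frac14]$. Let $\mathcal R$ be the set of squarefree integers with all prime factors in
$(y,x]$. Define
\[
\phi_1(u)=\theta(u/H)\phi(u),\qquad\phi_2(u)=\frac{\theta(u/H)}{1-u/H}\,\phi(u),\qquad
\Phi_j(u)=\sum_{m\in\mathcal R}\frac{f(m)}{\sqrt m}\,\phi_j(u-\log m),
\]
and put $S'=\Phi_1(H)$.

\begin{lemma}\label{variance}
The random variables $|S-S'|^2$ and $\E_y|S'|^2-V_y$ are negligible.
\end{lemma}

\begin{proof}
By orthogonality, replacing $\chi_0$ by $\chi$ in $S$ costs $O(1/H)$ in mean square. After this,
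the coefficient of $f(n)$ agrees with that in $S'$, unless the $y$-rough part of $n$ is not
squarefree or is smaller than $x^{3/4}$. All coefficients are $O(x^{-1/2})$, and by \eqref{smooth}
there are $O(x/y+xae^{-a/8})$ such $n\le x$. This proves the first claim.

Next,
\[
\E_y|S'|^2=\sum_{m\in\mathcal R}\frac{|\phi_1(H-\log m)|^2}m,
\]
and only $\sqrt x\le m\le x$ contribute. Since $\E|\phi_1(u)|^2\ll1$, including the $y$-rough $m$
which are not squarefree costs $O(H/y)$ in mean. Divide the range into intervals $(z,ze^\rho]$ with
$\rho\asymp x^{-1/4}$. By \eqref{sieve} with $s=a/8$, the sum of $1/m$ over the $y$-rough $m$ in
each interval is $\Pi_y\rho\,(1+O(e^{-a/8}))$. Using $\E|\phi_1'(u)|^2\ll H^2$ to control the
variation within the intervals, we see that $\E_y|S'|^2-\Pi_y\|\phi_1\|_2^2$ is negligible.

By \eqref{smooth} we have $\Pi_y\,\E\int_{H/4}^\infty|\phi|^2\ll e^{-a/8}$, so $\phi_1$ may be
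replaced by $\phi$. Finally, by Plancherel's identity, $V_y-\Pi_y\|\phi\|_2^2$ is non-negative and
has mean $\|\chi_0\|_2^2-\|\chi\|_2^2\ll H^{-1/2}$.
\end{proof}

\subsection{Integration by parts}
Let $\Phi_{j,p}$ be the part of $\Phi_j$ in which $p\nmid m$. It does not depend on $f(p)$, and for
$y<p\le x$,
\begin{equation}\label{split}
\Phi_j(u)=\Phi_{j,p}(u)+\frac{f(p)}{\sqrt p}\,\Phi_{j,p}(u-\log p).
\end{equation}
For $u\le H$, each of $\Phi_j(u)$, $\Phi_j'(u)$ and $\Phi_{j,p}(u)$ has the form
$\sum_{n\le x}c_nf(n)/\sqrt n$ with $c_n=O(H)$. Writing $d$ for the divisor function, we get
\begin{equation}\label{crude}
\E|\Phi_j(u)|^4+\E|\Phi_j'(u)|^4+\E|\Phi_{j,p}(u)|^4\ll H^4\sum_{n\le x^2}\frac{d(n)^2}n\ll H^8.
\end{equation}
Define
\[
\T=\frac1H\sum_{y<p\le x}\frac{\log p}p\,\big(\Phi_{2,p}\overline{\Phi_{1,p}}\big)(H-\log p).
\]
Below, $\partial$ and $\bar\partial$ are the Wirtinger derivatives on $\mathbb C$.

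\begin{lemma}\label{stein}
There is a random variable $\mathcal E\ge0$ with $\E\mathcal E\ll H^{O(1)}y^{-1/2}$ such that every
$C^2$ function $g\colon\mathbb C\to\mathbb C$ satisfies
\[
\big|\E_y[S'g(S')]-\E_y[\T\,\bar\partial g(S')]\big|\le\|D^2g\|_\infty\,\mathcal E.
\]
\end{lemma}

\begin{proof}
We have $\phi_1(H-\log m)=\frac{\log m}H\phi_2(H-\log m)$, and $\log m=\sum_{p\mid m}\log p$ for
$m\in\mathcal R$. Hence
\[
S'=\frac1H\sum_{y<p\le x}\frac{\log p}{\sqrt p}\,f(p)\,\Phi_{2,p}(H-\log p).
\]
Let $\E^{(p)}$ denote integration over $f(p)$ alone, and put $\zeta_p=\Phi_{1,p}(H-\log p)$. By
\eqref{split} and Taylor's formula at the point $\Phi_{1,p}(H)$,
\[
\E^{(p)}[f(p)g(S')]=p^{-1/2}\,\overline{\zeta_p}\;\E^{(p)}\bar\partial g(S')
+O\big(\|D^2g\|_\infty|\zeta_p|^2/p\big).
\]
We may thus take for $\mathcal E$ a constant multiple of
$\sum_{y<p\le x}p^{-3/2}\,\E_y\big[|\Phi_{2,p}(H-\log p)|\,|\zeta_p|^2\big]$. Its mean is estimated
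by \eqref{crude}.
\end{proof}

\begin{lemma}\label{concentration}
We have $\E_y|\T-V_y|\ll a\sqrt{Q_y}+\mathcal E'$ with a negligible random variable $\mathcal E'$.
\end{lemma}

\begin{proof}
Lemma~\ref{stein} with $g(z)=\bar z$ gives $\E_y\T=\E_y|S'|^2$. So $\E_y\T-V_y$ is negligible by
Lemma~\ref{variance}. For a Lipschitz function $G$, the prime number theorem gives
\begin{equation}\label{pnt}
\sum_{y<p\le x}\frac{\log p}p\,G(\log p)
=\int_{\log y}^HG+O\Big(e^{-c\sqrt{\log y}}\int_{\log y}^H\big(|G|+|G'|\big)\Big).
\end{equation}
By \eqref{split}, \eqref{crude} and \eqref{pnt}, $\T$ differs by a negligible variable from
\[
\T'=\frac1H\int_0^R\Phi_2(u)\overline{\Phi_1(u)}\,du,\qquad R=H-\log y.
\]
It remains to show that $\Var_y\T'\ll a^2Q_y$, up to a negligible variable.

The Efron--Stein inequality \cite[Theorem 3.1]{BLM} says that
$\Var_y\T'\le\sum_{y<p\le x}\E_y|\T'-\E^{(p)}\T'|^2$. By \eqref{split}, the quantity
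$H\sqrt p\,(\T'-\E^{(p)}\T')$ equals
\[
f(p)\int_0^R\Phi_{2,p}(u-\log p)\overline{\Phi_{1,p}(u)}\,du
+\overline{f(p)}\int_0^R\Phi_{2,p}(u)\overline{\Phi_{1,p}(u-\log p)}\,du.
\]
Put $C_{ij}(s)=\int_0^R\Phi_i(u-s)\overline{\Phi_j(u)}\,du$. We insert $1\le\log p/\log y$ and use
\eqref{split}, \eqref{crude} and \eqref{pnt} once more. Up to a negligible variable, this yields
\[
\Var_y\T'\ll\frac1{H^2\log y}\,\E_y\int_\R\big(|C_{12}|^2+|C_{21}|^2\big).
\]
By M.~Riesz's theorem, indicator functions of intervals are uniformly bounded Fourier multipliers on
$L^4(\R)$. Together with Plancherel's identity and the Cauchy--Schwarz inequality, this gives
\[
\int_\R|C_{ij}|^2=\frac1{2\pi}\int_\R|\widehat\Phi_i|^2\,\big|\widehat{\one_{[0,R]}\Phi_j}\big|^2
\ll\|\widehat\Phi_1\|_4^4+\|\widehat\Phi_2\|_4^4.
\]
Now $\widehat\Phi_j(t)=\widehat\phi_j(t)\prod_{y<p\le x}(1+f(p)p^{-1/2-it})$, and the fourth
absolute moment of the product is $\prod_{y<p\le x}(1+4/p+1/p^2)\ll a^4$. Moreover, $\phi_j$ is
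$\phi$ times a dilate of a fixed test function, so $\|\widehat\phi_j\|_4\ll\|\widehat\phi\|_4$ by
Young's inequality. Finally, $\|\widehat\phi\|_4^4\ll(\log y)^3Q_y$. Altogether the bound is
$\ll a^4H^{-2}(\log y)^2Q_y=a^2Q_y$.
\end{proof}

\subsection{Moments and projection constants}

\begin{proof}[Proof of Proposition~\ref{reduction}]
For $\eta\ge0$ let $G_\eta(z)=\E|z+\sqrt\eta\,Z|^{2q}$, where $Z$ is a standard complex Gaussian.
Then $\partial_\eta G_\eta=\partial\bar\partial G_\eta$ and $G_\eta(0)=\Gamma(1+q)\eta^q$. Since
$2q<2$, the second and third derivatives of $G_1$ are bounded. By homogeneity,
\[
\|D^jG_\eta\|_\infty\ll\eta^{q-j/2}\quad(j=2,3),\qquad\text{and so}\qquad
\|G_\eta-G_0\|_\infty\ll\eta^q.
\]
For $0\le s\le1$ put $\eta(s)=(1-s)V_y+1/H$ and $\Psi(s)=\E_y\,G_{\eta(s)}(\sqrt s\,S')$. Then
\[
\Psi(0)=\Gamma(1+q)V_y^q+O(H^{-q}),\qquad\Psi(1)=\E_y|S'|^{2q}+O(H^{-q}).
\]
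With $g(z)=s^{-1/2}(\partial G_{\eta(s)})(\sqrt s\,z)$ we have
\[
\Psi'(s)=\re\E_y\big[S'g(S')-V_y\,\bar\partial g(S')\big].
\]
Hence Lemma~\ref{stein} gives
$|\Psi'(s)|\ll((1-s)V_y)^{q-1}\,\E_y|\T-V_y|+H^{3/2}\mathcal E$. Integrating over $s$ and using
Lemma~\ref{concentration}, we obtain
\begin{equation}\label{conditional}
\big|\E_y|S'|^{2q}-\Gamma(1+q)V_y^q\big|
\ll V_y^{q-1}\big(a\sqrt{Q_y}+\mathcal E'\big)+H^{3/2}\mathcal E+H^{-q}.
\end{equation}

Fix $\varepsilon>0$ and $A=2/(1-q)$. Let $\mathcal A$ be the event that
$V_y\ge N^{-1/2-\varepsilon}$ and $\sqrt{Q_y}\le N^A$. Since $\log\log y=N-\log a$,
Theorem~\ref{products} applies, and it shows that $\PP(\mathcal A^c)\ll N^{-A}$. As $\E|S'|^2$ and
$\E V_y$ are bounded, H\"older's inequality shows that the left side of \eqref{conditional} has
integral $O(N^{-2})$ over $\mathcal A^c$. By Theorem~\ref{products}(ii), the integral of the right
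side over $\mathcal A$ is
\[
\lesssim N^{(1-q)(1/2+\varepsilon)}N^{-3/2}\le N^{-1-q/2+\varepsilon}.
\]
By Lemma~\ref{variance}, $\E|S|^{2q}-\E|S'|^{2q}$ is negligible. Since $\varepsilon$ is arbitrary,
the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $N=L$ and $\ell=\log\log y=L-\log a$. Proposition~\ref{reduction} and
Theorem~\ref{products}(iii) give
\[
\E|S|^{2q}=\Gamma(1+q)\,m_{\alpha,q}\,b_\ell^{-q}\big(1+O(L^{-3/5+\varepsilon})\big),
\]
and
\[
b_\ell^{-q}=(\pi L)^{-q/2}\Big(1-\frac{q\sqrt\pi}{2\sqrt L}+O\Big(\frac{\log a}L\Big)\Big).
\]
This is the first assertion, with $\kappa_{\alpha,q}=\Gamma(1+q)\,\pi^{-q/2}m_{\alpha,q}$. The
second one is the case $q=1/2$, by \eqref{formula}.
\end{proof}

\section{Comparing with the first-order results}

By \eqref{first}, our constant $\kappa_0$ is the constant $\kappa$ of Gorodetsky and Wong.
Theorem~\ref{main} measures how far $\mathcal H_\infty^{\le x}$ is from the Kadets--Snobar bound
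$\sqrt x$. It also limits the speed of convergence in \eqref{GWlimit}.

\begin{corollary}
Let $L=\log\log x$ and $\varepsilon>0$. As $x\to\infty$,
\[
\bigg(\frac{\kappa\sqrt x}{\blambda\big(\mathcal H_\infty^{\le x}\big)}\bigg)^4
=L+\sqrt{\pi L}+O\big(L^{2/5+\varepsilon}\big).
\]
Moreover, the $1$-Wasserstein distance between the laws of the two sides of \eqref{GWlimit} is at
least $\big(\kappa\sqrt\pi/4+o(1)\big)L^{-1/2}$.
\end{corollary}

\begin{proof}
The first claim is a rearrangement of Theorem~\ref{main} for $\alpha=0$. For the second, test the
two laws against the $1$-Lipschitz function $z\mapsto|z|$.
\end{proof}

In particular, the $o(1)$ in \eqref{first} is eventually negative and has the exact order
$(\log\log x)^{-1/2}$. Ratios converge faster. Since the relative correction does not depend on
$\alpha$, it cancels in
\[
\frac{\blambda\big(\mathcal H_\infty^{J_\alpha(x)}\big)}{\blambda\big(\mathcal H_\infty^{\le x}\big)}
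=\frac{\kappa_\alpha}{\kappa}+O\big((\log\log x)^{-3/5+\varepsilon}\big).
\]

\end{document}
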